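\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title[Time decay with threshold singularities]
{A Short Proof of the Time-Decay Estimates for Two-Dimensional
Fourth-Order Schr\"odinger Operators with Threshold Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
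Wan and Yao recently obtained $L^1\to L^\infty$ decay rates for
$H^{\alpha/4}e^{-itH}P_{\mathrm{ac}}(H)$, where $H=\Delta^2+V$ on $\R^2$,
for every type of obstruction at zero energy. We give a short,
self-contained proof of their theorem, including the sharp lower bounds in
the presence of a $d$-wave resonance, and of its logarithmically weighted
refinement. We do not expand the perturbed resolvent. Instead we prove one
a priori estimate for the Birman--Schwinger operator, in a norm that
measures the moments of order at most two at their natural scales. The
argument needs only $|V(x)|\lesssim\la x\ra^{-\mu}$ with $\mu>10$, in place
of $\mu>11$, $14$ or $18$ according to the threshold type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
This paper concerns the long-time behavior of solutions of
\[
i\partial_tu=Hu,\qquad H=\Delta^2+V,\qquad (t,x)\in\R\times\R^2,
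\]
where $V$ is real and $|V(x)|\lesssim\la x\ra^{-\mu}$. We measure dispersion
by the $L^1\to L^\infty$ norm of
\[
\cU_\alpha(t):=H^{\frac\alpha4}e^{-itH}P_{\mathrm{ac}}(H),\qquad -2<\alpha\le2,
\]
where $P_{\mathrm{ac}}(H)$ projects onto the absolutely continuous subspace.
For $V=0$ this norm is a constant multiple of $|t|^{-(2+\alpha)/4}$; see
Ben-Artzi--Koch--Saut \cite{BKS} and \cite[Section 3]{WY}.

With a potential, the rate depends on the solutions of $H\phi=0$. For
$-\Delta+V$ this subject goes back to Jensen--Kato \cite{JK} and
Journ\'e--Soffer--Sogge \cite{JSS}, and the planar case was treated by Schlag
\cite{Sch} and Erdo\u{g}an--Green \cite{EG,EGw}. For $\Delta^2+V$ in
dimensions other than two, see \cite{FSY,EGT,GT,SWY}. The usual tool is an
asymptotic expansion of the resolvent at zero, often obtained by the
inversion scheme of Jensen--Nenciu \cite{JN}.

For $\Delta^2+V$ in the plane, such expansions are long, because powers and
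logarithms of the energy interact at several orders. Li--Soffer--Yao
\cite{LSY} classified the obstructions and proved the $|t|^{-1/2}$ bound for
$\cU_0(t)$ at a regular point or a first-kind resonance. Chen--Cheng--Wan--Yao
\cite{CCWY} derived a finer expansion in their work on the beam equation, and
Cheng--Soffer--Wu--Yao \cite{CSWY} expanded the resolvent of $(-\Delta)^m+V$
in low even dimensions. Building on \cite{CCWY}, Wan and Yao \cite{WY}
estimated $\cU_\alpha(t)$ for all threshold types.

Our purpose is to prove the results of \cite{WY} without such an expansion.
The outside facts that we use are classical: the behavior of Bessel functions
at infinity, Stone's formula, elementary Fredholm theory and van der Corput's
lemma.

\subsection{Some notations}
\begin{itemize}
\item $\la x\ra=(1+|x|^2)^{1/2}$, $\widehat g(\xi)=\int e^{-ix\cdot\xi}g\,dx$
and $\la f,f'\ra=\int f\overline{f'}$. An unlabelled norm is that of
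$L^2(\R^2)$. The measure $d\theta$ on $S^1$ has total mass one.
\item The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $V$,
$\alpha$ and other fixed data, but not on $t,\lambda,x,y,\theta$.
\item For $\lambda>0$ we put $D=\lambda\partial_\lambda$ and
$L=L(\lambda)=\log(e+1/\lambda)$. The function $L$ decreases, and $\lambda L$
increases. \emph{The order $k$ of a derivative always ranges over $0,1,2$.}
\item $v=|V|^{1/2}$, and $U$ takes the values $\pm1$, with $V=Uv^2$.
\item For $0\le j\le3$, $m_j(g)=\int x^{\otimes j}g\,dx$ is the tensor of
moments of order $j$. Thus $m_0$ is a number, $m_1$ a vector and $m_2$ a
symmetric matrix. We set
\[
|g|_j=|m_j(g)|\quad(j\le3),\qquad |g|_4=\int\la x\ra^4|g|\,dx,\qquad
[g]=\sum_{j=0}^4\lambda^j|g|_j .
\]
\item For functions $f,f',f_0,f_1\in L^2$ we write $g=vf$, $g'=vf'$, and so
on. If $\mu>10$, then $\la x\ra^4v\in L^2$, so $|g|_j\lesssim\|f\|$ for all
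$j\le4$.
\end{itemize}

\subsection{Main results}
Let $W_{-\sigma}=\bigcap_{s>\sigma}\{\phi:\la x\ra^{-s}\phi\in L^2(\R^2)\}$.
We use the terminology of \cite{CCWY,WY}.

\begin{definition}\label{def:types}
By a zero mode we mean a nonzero distributional solution of $H\phi=0$. Zero is
\begin{itemize}
\item an \emph{eigenvalue} if $L^2$ contains a zero mode;
\item a \emph{third-kind resonance} if $W_0$ contains one and $L^2$ does not;
\item a \emph{second-kind resonance} if $W_{-1}$ contains one and $W_0$ does not;
\item a \emph{first-kind resonance} if $W_{-1}$ contains none, but some zero
mode differs from a linear function by an element of $W_{-1}$;
\item a \emph{regular point} otherwise.
\end{itemize}
A zero mode in $W_0\setminus L^2$ is called a \emph{$d$-wave resonance}.
\end{definition}

\begin{theorem}\label{thm:main}
Let $V$ be real with $|V(x)|\lesssim\la x\ra^{-\mu}$ for some $\mu>10$, and
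suppose that $H$ has no positive eigenvalues.

{\rm(i)} If zero is a regular point or a first-kind resonance, then for $t\ne0$,
\begin{equation}\label{eq:A}
\|\cU_\alpha(t)\|_{L^1\to L^\infty}\lesssim|t|^{-\frac{2+\alpha}4},
\qquad -2<\alpha\le2 .
\end{equation}

{\rm(ii)} If zero is a second-kind resonance, then for $t\ne0$,
\begin{equation}\label{eq:B}
\|\cU_\alpha(t)\|_{L^1\to L^\infty}\lesssim
|t|^{-\frac{2+\alpha}4}\bigl(\log(2+|t|)\bigr)^2,\qquad -2<\alpha\le2 .
\end{equation}

{\rm(iii)} If zero is a third-kind resonance, then for $|t|\gg1$,
\begin{equation}\label{eq:C}
\|\cU_\alpha(t)\|_{L^1\to L^\infty}\sim
\begin{cases}
(\log|t|)^{-1},&\alpha=0,\\
|t|^{-\frac\alpha4}(\log|t|)^{-2},&0<\alpha\le2 .
\end{cases}
\end{equation}

{\rm(iv)} If zero is an eigenvalue, then \eqref{eq:C} holds when there is a
$d$-wave resonance, and \eqref{eq:B} holds when there is none.
\end{theorem}

\begin{remark}
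These estimates are due to Wan and Yao \cite[Theorem 1.2]{WY}, who assume
$\mu>11$ in (i), $\mu>14$ in (ii), and $\mu>18$ in (iii) and (iv). The two
proofs compare as follows.
\begin{itemize}
\item The argument of \cite{WY} imports from \cite{CCWY} an expansion of the
inverse Birman--Schwinger operator into as many as $7\times7$ blocks, together
with bounds for each projected free resolvent. It then estimates the blocks
group by group. Here Theorem~\ref{thm:apriori} and
Proposition~\ref{prop:low} replace all of this.
\item In \cite{WY}, an eigenvalue without a $d$-wave resonance requires a
further expansion. Here it is the same case as the second-kind resonance.
\item The lower bound in \cite{WY} uses explicit subleading coefficients of
the expansion. Here it comes from pairing the equation with a zero mode.
\end{itemize}
Our method yields less information about the resolvent itself than
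\cite{CCWY,CSWY} do, and we do not claim that $\mu>10$ is optimal.
\end{remark}

The weighted estimate \cite[Theorem 1.4]{WY} follows with little extra work.

\begin{theorem}\label{thm:weighted}
Let $\omega(x)=\log(2+|x|)$. In the situation of
Theorem~\ref{thm:main}{\rm(i)}, for $s>0$, $-2<\alpha\le2$ and $|t|\ge2$,
\[
\|\omega^{-s}\cU_\alpha(t)\,\omega^{-s}\|_{L^1\to L^\infty}
\lesssim|t|^{-\frac{2+\alpha}4}(\log|t|)^{-s}.
\]
\end{theorem}

For $\alpha\neq0$ the operator $\cU_\alpha(t)$ is unbounded on $L^2$. As
usual, it is understood as the limit of its truncations to compact subsets of
the energy interval $(0,\infty)$; see \eqref{eq:K}. The hypotheses of
Theorem~\ref{thm:main} are in force from now on.

\subsection{The ideas of the proof}
Only three cases need to be distinguished. To each we attach a nonincreasing
function $\varrho(\lambda)\ge1$:
\[
\begin{array}{l|l|l|l}
\text{Case}&\text{Zero modes}&\varrho&\text{Estimate}\\ \hline
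\text{A}&\text{none in }W_{-1}&1&\eqref{eq:A}\\
\text{B}&\text{some in }W_{-1},\text{ but no $d$-wave resonance}&L&\eqref{eq:B}\\
\text{C}&\text{a $d$-wave resonance}&1+(\lambda L)^{-1}&\eqref{eq:C}
\end{array}
\]
The function $\varrho$ bounds the distorted plane waves of energy $\lambda^4$.
All the upper bounds in Theorem~\ref{thm:main} are instances of
\begin{equation}\label{eq:master}
\|\cU_\alpha(t)\|_{L^1\to L^\infty}\lesssim
\int_0^{|t|^{-1/4}}\lambda^{1+\alpha}\varrho(\lambda)^2\,d\lambda .
\end{equation}

A distorted plane wave is determined by the solution of
$Mf=ve^{i\lambda\theta\cdot x}$, where $M=U+v(\Delta^2-\lambda^4-i0)^{-1}v$.
We show that, for small $\lambda$,
\[
|m_0(vf)|\lesssim\lambda^2,\qquad |m_1(vf)|\lesssim\lambda,\qquad
|m_2(vf)|\lesssim1,\qquad \|f\|\lesssim\varrho .
\]
The proof is by contradiction and has three ingredients. The imaginary part of
$\la Mf,f\ra$ controls all these moments except for one linear combination.
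The symmetry of the zero-energy operator controls the missing combination. A
positive term in $M$ controls the component of $f$ along the decaying zero
modes. The operators $DM$ and $D^2M$ are bounded in the same norms, so the
derivative estimates need no further analysis.

Several tools are borrowed. The eigenfunction representation and the use of
the imaginary part in a compactness argument are classical \cite{Ag}. For
uniform Fredholm estimates near zero energy see Vasy \cite{Va}. For pairing
arguments and generalized eigenfunctions at low energy see \cite{CD,SW}.
Weighting moments by powers of $\lambda$ also underlies the expansions in
\cite{CHHZ,CCWY}, and factoring out the phase $e^{i\lambda|x|}$ is a standard
device \cite{Ya,Sch}. Lemma~\ref{lem:zero} is a small part of the
classification in \cite{LSY,CCWY}. Lemma~\ref{lem:osc} and the scalar
computation that ends Section~\ref{sec:sharp} are variants of arguments in
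\cite{WY}. We include proofs of these. The new part is the estimate of
Section~\ref{sec:apriori} and its use in Sections~\ref{sec:low}
and~\ref{sec:sharp}.

\section{Resolvents and zero resonances}

\subsection{Free resolvent}
The operator $R_0=(\Delta^2-\lambda^4-i0)^{-1}$ is convolution with
$\lambda^{-2}F(\lambda x)$, where
\[
F(x)=\tfrac i8H_0^{(1)}(|x|)-\tfrac1{4\pi}K_0(|x|),\qquad
\widehat F(\xi)=(|\xi|^4-1-i0)^{-1}.
\]
Fix a radial $\chi\in C_c^\infty(\R^2)$ with $0\le\chi\le1$, equal to $1$ for
$|\xi|\le2$ and to $0$ for $|\xi|\ge3$. Write
\[
F=F^\flat+F^\sharp,\qquad \widehat{F^\sharp}=\frac{1-\chi}{|\xi|^4-1}.
\]
Then $F^\flat$ is smooth. Since $\widehat{F^\sharp}$ is a real even symbol of
order $-4$, the function $F^\sharp$ is real, $(x\cdot\nabla)^kF^\sharp$ is
bounded, and $F^\sharp$ agrees with a Schwartz function for $|x|\ge1$. In
particular, with $e_\theta(x)=e^{i\lambda\theta\cdot x}$ and $J(x)=J_0(|x|)$,
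\begin{equation}\label{eq:J}
J=8\im F=8\im F^\flat,\qquad
J(\lambda(x-y))=\int_{S^1}e_\theta(x)\overline{e_\theta(y)}\,d\theta .
\end{equation}

For $r\ge1$, the function $e^{-ir}H_0^{(1)}(r)$ is a symbol of order $-1/2$,
and $K_0$ decays exponentially with all its derivatives \cite[Chapter 9]{AS}.
Hence $|(x\cdot\nabla)^k(e^{-i|x|}\varphi)|\lesssim\la x\ra^{-1/2}$ when
$\varphi$ is $F$ or any derivative $\partial^\beta F^\flat$. Because
$\bigl||x-y|-|x|\bigr|\le|y|$, these $\varphi$ satisfy
\begin{equation}\label{eq:phase}
\bigl|D^k\bigl(e^{-i\lambda|x|}\varphi(\lambda(x-y))\bigr)\bigr|
\lesssim\la\lambda y\ra^k\la\lambda(x-y)\ra^{-1/2}
\lesssim\la\lambda y\ra^{k+1/2}\la\lambda x\ra^{-1/2}.
\end{equation}

Let $G(x)=\frac1{8\pi}|x|^2\log|x|$, so that $\Delta^2G=\delta$. The identity
$\frac1{a-1}=\frac1a+\frac1{a(a-1)}$ gives a second decomposition,
\begin{equation}\label{eq:split}
F=G+F_1+F_2,\qquad F_1=F^\flat-G*\check\chi,\qquad
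\widehat{F_2}=\frac{1-\chi}{|\xi|^4(|\xi|^4-1)}\ge0 .
\end{equation}
All derivatives of $F^\flat$ are bounded, and $|\nabla^3G|\lesssim|x|^{-1}$.
Therefore $|\nabla^jF_1|\lesssim\la x\ra^{\max(3-j,0)}$, and
\begin{equation}\label{eq:F1}
|\partial^\beta(x\cdot\nabla)^kF_1(x)|\lesssim\la x\ra^3
\qquad\text{for every }\beta .
\end{equation}

\subsection{The spectral density}
Put $M=M(\lambda)=U+vR_0v$. By \eqref{eq:phase} with $x=0$, the map
$\lambda\mapsto M-U$ is $C^2$ in the Hilbert--Schmidt norm, and
\begin{equation}\label{eq:HS}
\|D^k(M-U)\|_{HS}\lesssim\lambda^{-2}\la\lambda\ra^k .
\end{equation}
By \eqref{eq:J},
\begin{equation}\label{eq:Im}
\im\la Mf,f\ra=\frac1{8\lambda^2}\int_{S^1}|\widehat g(\lambda\theta)|^2\,d\theta .
\end{equation}

\begin{lemma}\label{lem:stone}
$M$ is invertible for every $\lambda>0$. If $\zeta\in C_c(0,\infty)$, then
$\zeta(H^{1/4})P_{\mathrm{ac}}(H)$ has the kernel
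$\frac1{2\pi}\int_0^\infty\zeta(\lambda)E(\lambda,x,y)\lambda\,d\lambda$, where
\begin{align}
E(\lambda,x,y)&=J(\lambda(x-y))-8\lambda^2\im\,[R_0vM^{-1}vR_0](x,y)\label{eq:E1}\\
&=\int_{S^1}\Phi_\theta(x)\overline{\Phi_\theta(y)}\,d\theta .\label{eq:E2}
\end{align}
Here $\Phi_\theta=e_\theta-R_0vf_\theta$ and $f_\theta=M^{-1}(ve_\theta)$.
Moreover, $v\Phi_\theta=Uf_\theta$.
\end{lemma}

\begin{proof}
Suppose that $Mf=0$. By \eqref{eq:Im}, the bounded $C^1$ function $\widehat g$
vanishes on the circle $|\xi|=\lambda$. Hence $\phi=-R_0g$ lies in $L^2$. It
satisfies $v\phi=Uf$, and so $H\phi=\lambda^4\phi$. Thus $\phi=0$ and $f=0$.
The Fredholm alternative shows that $M$ is invertible.

The kernel of $(\Delta^2-z)^{-1}$ is continuous in $z$ up to the positive axis
from above, and is bounded in $x,y$, locally uniformly in $z$. By the
symmetric resolvent identity the same holds for $(H-z)^{-1}$, whose boundary
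value at $\lambda^4$ is $R_V=R_0-R_0vM^{-1}vR_0$. So the positive spectrum is
absolutely continuous, while the negative spectrum is discrete. The kernel of
$R_V$ is symmetric, and Stone's formula gives the assertion with
$E=8\lambda^2\im R_V(x,y)$. This is \eqref{eq:E1}.

Multiplying out and using $v(R_0-R_0^*)v=M-M^*$, we find
\[
(I-R_0vM^{-1}v)(R_0-R_0^*)(I-R_0vM^{-1}v)^*=R_V-R_V^* .
\]
With \eqref{eq:J}, this gives \eqref{eq:E2}. Finally,
$v\Phi_\theta=Mf_\theta-(M-U)f_\theta=Uf_\theta$.
\end{proof}

Fix $0\le\psi\in C_c^\infty(1/2,2)$ with
$\sum_{j\in\mathbb Z}\psi(2^{-j}\lambda)=1$ for $\lambda>0$. The kernel of
$\cU_\alpha(t)$ is
\begin{equation}\label{eq:K}
K_\alpha(t,x,y)=\frac1{2\pi}\sum_{j\in\mathbb Z}\int_0^\infty
e^{-it\lambda^4}\lambda^{1+\alpha}E(\lambda,x,y)\psi(2^{-j}\lambda)\,d\lambda .
\end{equation}
We shall bound the sum of the absolute values of the terms, uniformly in $x$
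and $y$. This also justifies the passage to the limit in the truncations.

\subsection{A characterization of zero resonances}
Let $Tf=Uf+v(G*g)$. This operator is self-adjoint on $L^2$, and $T-U$ is
Hilbert--Schmidt. Let $\Pi$ be the orthogonal projection onto $\{v\}^\perp$,
and define
\[
A_0f=\bigl(Tf,m_0(g),m_1(g),m_2(g)\bigr),\qquad
A_1f=\bigl(\Pi Tf,m_0(g),m_1(g)\bigr).
\]
Both maps are compact perturbations of $f\mapsto(Uf,0)$, with values in the
product of $L^2$ and a finite-dimensional space. So they are Fredholm. In
particular \emph{their ranges are closed}, $\cN:=\ker A_0$ has finite
dimension, and
\begin{equation}\label{eq:fred}
\dist(f,\ker A_i)\lesssim\|A_if\|,\qquad i=0,1 .
\end{equation}

Let $c_g(\xi)=\frac i6\int(x\cdot\xi)^3g\,dx$ be the cubic Taylor term of
$\widehat g$. It determines $m_3(g)$, and $\|c_g\|_{L^2(S^1)}\sim|g|_3$. We have
\begin{equation}\label{eq:cubic}
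\widehat g(\xi)=c_g(\xi)+O(|\xi|^4\|f\|)\qquad\text{for }f\in\cN .
\end{equation}

\begin{lemma}\label{lem:zero}
{\rm(i)} In Case A, the map $A_1$ is injective.

{\rm(ii)} Case C occurs if and only if $m_3(g)\ne0$ for some $f\in\cN$.
\end{lemma}

\begin{proof}
Let $n\in\{2,3\}$ and suppose that $m_j(g)=0$ for $j<n$. In the integral
$G*g(x)$, with $|x|\ge2$, subtract from $G(x-y)$ its Taylor polynomial in $y$
of degree $n-1$. For $|y|\le|x|/2$ the remainder is $O(|y|^2\log|x|)$ if
$n=2$, and $O(|y|^3/|x|)$ if $n=3$. For $|y|>|x|/2$ it is $O(|y|^3)$, hence
$O(|y|^4/|x|)$. Since $G*g$ is continuous, we obtain
\[
|G*g|\lesssim\log(2+|x|)\quad(n=2),\qquad |G*g|\lesssim\la x\ra^{-1}\quad(n=3).
\]
So $G*g\in W_{-1}$ if $n=2$, and $G*g\in W_0$ if $n=3$. Note also that if
$Tf=cv$, then $\phi=c-G*g$ satisfies $v\phi=Uf$, and therefore $H\phi=0$.

(i) If $A_1f=0$, this $\phi$ lies in $W_{-1}$. So $\phi=0$ and $f=0$.

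(ii) If $f\in\cN$, then $\phi=-G*g$ is a solution in $W_0$. By
\eqref{eq:cubic}, $|\xi|^{-4}\widehat g$ is integrable. Its inverse Fourier
transform and $G*g$ both solve $\Delta^2u=g$ and vanish at infinity, so they
coincide. By Plancherel's theorem and \eqref{eq:cubic}, $\phi\in L^2$ if and
only if $m_3(g)=0$.

It remains to see that every solution $\phi\in W_0$ arises in this way. Put
$f=Uv\phi\in L^2$, so that $g=V\phi=-\Delta^2\phi$. Let $|\beta|\le2$, and let
$q\in C_c^\infty$ equal $x^\beta$ near the origin. Since
$\la x\ra^{-1/2}\phi\in L^2$,
\[
\varepsilon^{-|\beta|}\int g(x)q(\varepsilon x)\,dx
=-\varepsilon^{4-|\beta|}\int\phi(x)(\Delta^2q)(\varepsilon x)\,dx
=O(\varepsilon^{5/2-|\beta|}).
\]
Letting $\varepsilon\to0$ gives $\int x^\beta g=0$. Hence $\phi+G*g$ is a
biharmonic function in $W_0$. It is then a polynomial in $W_0$, so it
vanishes. Thus $Tf=v(\phi+G*g)=0$, and $f\in\cN$.
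\end{proof}

\subsection{Two basic lemmas}
The first lemma says that a function varying on the scale $1/\lambda$ sees
only the quantity $[g]$.

\begin{lemma}\label{lem:taylor}
Let $0<\lambda\le1$, and suppose that
$|\partial^\beta b(y)|\le A\lambda^{|\beta|}\la\lambda y\ra^4$ for
$|\beta|\le4$. Then $|\int bg\,dy|\lesssim A[g]$.
\end{lemma}

\begin{proof}
The function $b$ differs from its cubic Taylor polynomial at $0$ by
$O(A|\lambda y|^4)$. This is Taylor's theorem if $|\lambda y|\le1$. Otherwise
both functions separately obey the bound. Now integrate against $g$.
\end{proof}

The hypothesis holds for $b=D^ke_\theta$ with $A\lesssim1$. By
\eqref{eq:phase}, it also holds for $b=D^kb_x$ with
$A\lesssim\la\lambda x\ra^{-1/2}$, where
\begin{equation}\label{eq:bx}
b_x(y):=e^{-i\lambda|x|}F^\flat(\lambda(x-y)).
\end{equation}
We shall also use the elementary bounds
\begin{equation}\label{eq:ghat}
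|\widehat g(\xi)|\lesssim\sum_{j=0}^4|g|_j|\xi|^j\quad(|\xi|\le1),\qquad
|\widehat g(\xi)|\le|g|_4\quad(|\xi|\ge1).
\end{equation}

Given a positive function $w(\lambda)$, we say that a function of $\lambda$
belongs to $\cS(w)$ on an interval if it is a sum of a bounded number of terms
$e^{i\lambda r}a(\lambda)$, with $r\in\R$ independent of $\lambda$ and
\[
|D^ka(\lambda)|\lesssim w(\lambda)\la\lambda r\ra^{-1/2}.
\]
The bounds must be uniform in any parameters. The class is closed under
conjugation. Also $\cS(w)\cS(w')\subset\cS(ww')$, because
$\la\lambda(r+r')\ra\lesssim\la\lambda r\ra\la\lambda r'\ra$. The second
lemma, proved in Section~\ref{sec:osc}, turns such a bound into time decay.

\begin{lemma}\label{lem:osc}
Let $\varrho$ be any positive nonincreasing function on $(0,\infty)$, and let
$|D^ka|\le\varrho^2\la\lambda r\ra^{-1/2}$. Assume that $-2<\alpha\le2$, or
that $r=0$ and $-2<\alpha<6$. Then for $t\ne0$, uniformly in $r$,
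\[
\sum_{j\in\mathbb Z}\Bigl|\int_0^\infty e^{-it\lambda^4+i\lambda r}
\lambda^{1+\alpha}a(\lambda)\psi(2^{-j}\lambda)\,d\lambda\Bigr|
\lesssim\int_0^{|t|^{-1/4}}\lambda^{1+\alpha}\varrho(\lambda)^2\,d\lambda .
\]
\end{lemma}

\section{High-energy estimates}

\begin{proposition}\label{prop:high}
For every $\lambda_1>0$ we have $E\in\cS(1)$ on $[\lambda_1,\infty)$, with
phases $|r|\le|x|+|y|$.
\end{proposition}

\begin{proof}
We use \eqref{eq:E1}. The first term is $8\im F(\lambda(x-y))$, which lies in
$\cS(1)$ with $r=\pm|x-y|$. For the second term, put
$u_x(z)=v(z)e^{-i\lambda|x|}F(\lambda(x-z))$. Then
\[
\lambda^2[R_0vM^{-1}vR_0](x,y)
=e^{i\lambda(|x|+|y|)}\lambda^{-2}\int u_x\,M^{-1}u_y\,dz .
\]
We have $\int\la z\ra^{4-\mu}|x-z|^{-1}dz\lesssim\la x\ra^{-1}$. So the first
inequality in \eqref{eq:phase} gives, for $\lambda\ge\lambda_1$,
\[
\|D^ku_x\|\lesssim\lambda^{k-1/2}\la x\ra^{-1/2}
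\lesssim\lambda^k\la\lambda x\ra^{-1/2}.
\]
By \eqref{eq:HS}, $M\to U$ as $\lambda\to\infty$ and $D^kM$ is bounded on
$[\lambda_1,\infty)$. Together with Lemma~\ref{lem:stone}, this shows that
$D^kM^{-1}$ is bounded there. By Leibniz's rule, $D^k$ of the amplitude is
$O(\lambda^{k-2}\la\lambda x\ra^{-1/2}\la\lambda y\ra^{-1/2})$. Since $k\le2$,
this suffices.
\end{proof}

\section{A uniform estimate near zero}\label{sec:apriori}

In this section $\lambda$ is small. Since
$\lambda^{-2}G(\lambda x)=G(x)+\frac{\log\lambda}{8\pi}|x|^2$, the
decomposition \eqref{eq:split} gives the exact identity
\begin{equation}\label{eq:M}
\la Mf,f'\ra=\la Tf,f'\ra+\frac{\log\lambda}{8\pi}Q(g,g')+B(g,g')+P(g,g').
\end{equation}
Here $Q$ is the form with kernel $|x-y|^2$, and $B$, $P$ come from $F_1$, $F_2$:
\begin{align*}
Q(g,g')&=m_0(g)\,\overline{\tr m_2(g')}+\tr m_2(g)\,\overline{m_0(g')}
-2\,m_1(g)\cdot\overline{m_1(g')},\\
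B(g,g')&=\lambda^{-2}\iint F_1(\lambda(x-y))g(y)\overline{g'(x)}\,dy\,dx,\\
P(g,g')&=\frac1{4\pi^2}\int p_\lambda\,\widehat g\,\overline{\widehat{g'}}\,d\xi,
\qquad p_\lambda(\xi)=\frac{\lambda^4(1-\chi(\xi/\lambda))}{|\xi|^4(|\xi|^4-\lambda^4)} .
\end{align*}

\begin{lemma}\label{lem:forms}
For any $g,g'$ with $|g|_4,|g'|_4<\infty$ that are held fixed under $D$,
\begin{align}
|D^kB(g,g')|&\lesssim\lambda^{-2}[g][g'],\label{eq:Bb}\\
|D^kP(g,g')|&\lesssim\lambda^{-2}[g][g']
+\lambda^4L\sum_{j=2}^4|g|_j|g'|_{6-j}+\lambda^4|g|_4|g'|_4 .\label{eq:Pb}
\end{align}
Moreover, for $f\in\cN$ and $g=vf$,
\begin{equation}\label{eq:Ppos}
P(g,g)\gtrsim\lambda^4\bigl(L|g|_3^2+\|f\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:Bb}, use \eqref{eq:F1} and apply Lemma~\ref{lem:taylor} first in
$y$ and then in $x$.

Next, $D^kp_\lambda$ vanishes for $|\xi|\le2\lambda$ and is
$O(\lambda^4|\xi|^{-8})$. The integral
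$\int_{2\lambda\le|\xi|\le1}|\xi|^{n-8}d\xi$ is $O(\lambda^{n-6})$, $O(L)$ or
$O(1)$ according as $n<6$, $n=6$ or $n>6$. So \eqref{eq:ghat} gives
\eqref{eq:Pb}.

Finally, $P(g,g)\gtrsim\lambda^4I_\lambda(f)$, where
$I_\lambda(f)=\int_{|\xi|\ge3\lambda}|\xi|^{-8}|\widehat g|^2d\xi$. If
$f\in\cN$ and $g=0$, then $Uf=Tf=0$. Hence the open sets $\{I_\lambda>0\}$,
which increase as $\lambda$ decreases, cover the compact unit sphere of $\cN$.
It follows that $I_\lambda(f)\gtrsim\|f\|^2$ for small $\lambda$. Also
$L|g|_3^2\lesssim I_\lambda(f)+\|f\|^2$ by \eqref{eq:cubic}. These two bounds
give \eqref{eq:Ppos}.
\end{proof}

Let $\kappa=L$ in Cases A and B, and $\kappa=(\lambda L)^{-1}$ in Case C. In
all cases
\begin{equation}\label{eq:kappa}
L\le\kappa\le(\lambda L)^{-1}.
\end{equation}
We introduce three $\lambda$-dependent norms on $L^2$. They are for solutions,
test functions and data, respectively:
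\begin{gather*}
\|f\|_X=\lambda^{-2}|g|_0+\lambda^{-1}|g|_1+|g|_2+\kappa^{-1}\|f\|,\\
\|f'\|_Z=[g']+\lambda^4\kappa\|f'\|,\qquad
\|h\|_Y=\sup_{f'\ne0}\frac{|\la h,f'\ra|}{\|f'\|_Z}.
\end{gather*}
From \eqref{eq:kappa} we get
\begin{equation}\label{eq:ZX}
[g]\le\|f\|_Z\lesssim|g|_0+\lambda|g|_1+\lambda^2|g|_2+\lambda^3\|f\|
\lesssim\lambda^2\|f\|_X .
\end{equation}
Furthermore,
\begin{equation}\label{eq:XZ}
|Q(g,g')|+|D^kB(g,g')|+|D^kP(g,g')|\lesssim\|f\|_X\|f'\|_Z .
\end{equation}
This is immediate for $Q$ and for the term $\lambda^{-2}[g][g']$. The other
terms of \eqref{eq:Pb} are at most a constant times
\[
\|f\|_X\bigl(\lambda^4L\|f'\|+\lambda^4L\kappa(|g'|_3+|g'|_2)
+\lambda^4\kappa\|f'\|\bigr),
\]
and $L\le\kappa$, $\lambda^4L\kappa\le\lambda^3$. Differentiating
\eqref{eq:M} removes $T$ and the logarithm. Therefore
\begin{equation}\label{eq:DM}
\|(DM)f\|_Y+\|(D^2M)f\|_Y\lesssim\|f\|_X .
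\end{equation}

The next lemma exploits the two terms of \eqref{eq:M} that are not controlled
by \eqref{eq:XZ}.

\begin{lemma}\label{lem:log}
Consider pairs $(\lambda,f)$ for which $\|f\|_X+\|Mf\|_Y$ is bounded by a
fixed constant, and write $m_j=m_j(g)$.
\begin{itemize}
\item[(i)] $\dist(f,\cN)\lesssim1+L|m_2|$. In Case A, $\|f\|\lesssim\lambda L$.
\item[(ii)] $\lambda^{-1}m_1\to0$ as $\lambda\to0$.
\item[(iii)] $\lambda^{-2}m_0\tr m_2\to0$ as $\lambda\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $m_0=O(\lambda^2)$, $m_1=O(\lambda)$ and $m_2=O(1)$. By \eqref{eq:M},
\eqref{eq:ZX} and \eqref{eq:XZ}, every $f'\in L^2$ satisfies
\begin{equation}\label{eq:test}
\Bigl|\la Tf,f'\ra+\frac{\log\lambda}{8\pi}Q(g,g')\Bigr|
\lesssim|g'|_0+\lambda|g'|_1+\lambda^2|g'|_2+\lambda^3\|f'\| .
\end{equation}
Taking first all $f'$, and then all $f'\perp v$, we obtain, in $L^2$,
\begin{equation}\label{eq:Tf}
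Tf=-\frac{\log\lambda}{8\pi}(\tr m_2)\,v+O(1),\qquad
\Pi Tf=\frac{\log\lambda}{4\pi}\,\Pi\bigl((m_1\cdot x)v\bigr)+O(\lambda).
\end{equation}
Now (i) follows from \eqref{eq:fred} and Lemma~\ref{lem:zero}(i).

(ii) Suppose that $\lambda^{-1}m_1\to b\in\C^2$ along a sequence. By
\eqref{eq:Tf},
\[
A_1\Bigl(\frac{4\pi f}{\lambda\log\lambda}\Bigr)
\longrightarrow\bigl(\Pi((b\cdot x)v),0,0\bigr).
\]
The range of $A_1$ is closed. So there are $f'\in L^2$ and $c\in\C$,
independent of $\lambda$, with $Tf'=(b\cdot x+c)v$ and $|g'|_0=|g'|_1=0$. For
this $f'$ we have $Q(g,g')=O(\lambda^2)$, and \eqref{eq:test} gives
\[
\overline b\cdot m_1+\overline c\,m_0=\la f,Tf'\ra=\la Tf,f'\ra=O(\lambda^2L).
\]
Dividing by $\lambda$ and passing to the limit, we get $|b|^2=0$. Since
$\lambda^{-1}m_1$ is bounded, (ii) follows.

(iii) Both factors $\lambda^{-2}m_0$ and $\tr m_2$ are bounded. So it suffices
to consider a sequence along which $|\tr m_2|$ is bounded below. By
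\eqref{eq:Tf},
\[
A_0\Bigl(\frac{-8\pi f}{\log\lambda\,\tr m_2}\Bigr)\longrightarrow(v,0,0,0).
\]
The range of $A_0$ is closed, so some $f'$ satisfies $Tf'=v$ and
$|g'|_0=|g'|_1=|g'|_2=0$. Now $Q(g,g')=0$, and \eqref{eq:test} gives
$m_0=\la f,Tf'\ra=\la Tf,f'\ra=O(\lambda^3)$.
\end{proof}

\begin{theorem}\label{thm:apriori}
There is $\lambda_0\in(0,1/2)$ such that, for $0<\lambda\le\lambda_0$ and
$f\in L^2$,
\begin{equation}\label{eq:apriori}
\|f\|_X\lesssim\|Mf\|_Y .
\end{equation}
Consequently, let $h(\lambda)$ be a $C^2$ function with values in $L^2$ such
that $\|D^kh\|_Y\le A(\lambda)$, and let $f=M^{-1}h$. Then, for
$0<\lambda\le\lambda_0$,
\begin{equation}\label{eq:symbol}
\|D^kf\|_X\lesssim A(\lambda),\qquad\text{and in Case A also}\quad
\|D^kf\|\lesssim\lambda L\,A(\lambda).
\end{equation}
\end{theorem}

\begin{proof}
If \eqref{eq:apriori} fails, there is a sequence of pairs $(\lambda,f)$ with
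$\lambda\to0$, $\|f\|_X=1$ and $\|Mf\|_Y\to0$. All limits below are taken
along this sequence, and $m_j=m_j(g)$.

\smallskip
\noindent\emph{Step 1. The moments.}
By \eqref{eq:ZX}, $|\la Mf,f\ra|=o(\lambda^2)$. So \eqref{eq:Im} shows that
\[
\lambda^{-2}\widehat g(\lambda\theta)
=\lambda^{-2}m_0-i\lambda^{-1}\theta\cdot m_1
-\tfrac12\theta\cdot m_2\theta+O(\lambda\kappa)
\]
tends to zero in $L^2(S^1)$. We know that $\lambda\kappa\to0$, and
$\lambda^{-1}m_1\to0$ by Lemma~\ref{lem:log}(ii). A symmetric matrix is
determined by its quadratic form on $S^1$. Hence
$m_2-2\lambda^{-2}m_0I\to0$, and in particular
$\tr m_2=4\lambda^{-2}m_0+o(1)$. Lemma~\ref{lem:log}(iii) now gives
$\lambda^{-2}m_0\to0$. Thus
\[
\lambda^{-2}|g|_0+\lambda^{-1}|g|_1+|g|_2\to0,
\qquad\text{and so}\quad[g]=o(\lambda^2).
\]
By Lemma~\ref{lem:log}(i), $\dist(f,\cN)=o(L)=o(\kappa)$. Elements of $\cN$
contribute nothing to $m_0,m_1,m_2$, so we can write
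\begin{equation}\label{eq:dec}
f=f_0+f_1,\qquad f_0\in\cN,\qquad\|f_1\|_X\to0 .
\end{equation}

\smallskip
\noindent\emph{Step 2. The component in $\cN$.}
Take any decomposition \eqref{eq:dec}, and put $f'=f_0$ in \eqref{eq:M}. The
terms with $T$ and $Q$ vanish, so
\[
P(g_0,g_0)=\la Mf,f_0\ra-B(g,g_0)-P(g_1,g_0).
\]
Each term on the right is $o(1)\|f_0\|_Z$. For the second this follows from
\eqref{eq:Bb} and $[g]=o(\lambda^2)$, and for the third from \eqref{eq:XZ}.
Since $\|f_0\|_Z\lesssim\lambda^3|g_0|_3+\lambda^4\kappa\|f_0\|$, the lower
bound \eqref{eq:Ppos} yields
\begin{equation}\label{eq:key}
L|g_0|_3^2+\|f_0\|^2\le o(1)\bigl(\lambda^{-1}|g_0|_3+\kappa\|f_0\|\bigr).
\end{equation}
If $m_3(g_0)=0$ along the sequence, then $\|f_0\|=o(\kappa)$. This gives
$\|f\|_X\to0$, a contradiction. By Lemma~\ref{lem:zero}(ii), Cases A and B are
settled.

In Case C we have $\lambda^{-1}=L\kappa$. The right side of \eqref{eq:key} is
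then at most $o(L^{1/2}\kappa)\,(L^{1/2}|g_0|_3+\|f_0\|)$, and hence
$|g_0|_3=o(\kappa)$. Since $\cN$ has finite dimension, it contains an element
of norm $o(\kappa)$ with the same third moments as $f_0$. Moving this element
from $f_0$ to $f_1$ produces a decomposition \eqref{eq:dec} with $m_3(g_0)=0$.
We have just seen that this is impossible. So \eqref{eq:apriori} holds.

\smallskip
\noindent\emph{Step 3. Derivatives.}
We have
\[
M\,Df=Dh-(DM)f,\qquad M\,D^2f=D^2h-2(DM)Df-(D^2M)f .
\]
Using \eqref{eq:apriori} and \eqref{eq:DM} for $k=0,1,2$ in turn, we get
$\|D^kf\|_X+\|MD^kf\|_Y\lesssim A(\lambda)$. In Case A,
Lemma~\ref{lem:log}(i) and homogeneity give the second bound in
\eqref{eq:symbol}.
\end{proof}

\section{Low-energy estimates for all threshold types}\label{sec:low}

\subsection{The unweighted estimate}

\begin{proposition}\label{prop:low}
On $(0,\lambda_0]$ we have $E\in\cS(\varrho^2)$.
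\end{proposition}

\begin{proof}
Write $\Psi[h]=R_0vM^{-1}h$. We claim that
\begin{equation}\label{eq:Psi}
\|D^kh\|_Y\lesssim1\quad\Longrightarrow\quad
\Psi[h](x)\in\cS(\varrho),\ \text{with phases }|x|\text{ and }0 .
\end{equation}
Let $f=M^{-1}h$. Splitting $F=F^\flat+F^\sharp$ and recalling \eqref{eq:bx},
we have
\begin{equation}\label{eq:R0g}
R_0g(x)=e^{i\lambda|x|}\lambda^{-2}\int b_x\,g\,dy
+\frac1{4\pi^2}\int e^{ix\cdot\xi}\,
\frac{1-\chi(\xi/\lambda)}{|\xi|^4-\lambda^4}\,\widehat g(\xi)\,d\xi .
\end{equation}
By \eqref{eq:symbol} and \eqref{eq:ZX}, $[D^kg]\lesssim\lambda^2$. So
Lemma~\ref{lem:taylor} and Leibniz's rule place the first term in $\cS(1)$,
with phase $|x|$. In the second term, the multiplier and its $D$-derivatives
vanish for $|\xi|\le2\lambda$ and are $O(|\xi|^{-4})$. By \eqref{eq:ghat},
$D^k$ of this term is bounded by a constant times
\[
\sum_{l\le k}\bigl(\lambda^{-2}|D^lg|_0+\lambda^{-1}|D^lg|_1
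+L|D^lg|_2+\|D^lf\|\bigr).
\]
By \eqref{eq:symbol}, this is $O(\kappa)$ in Cases B and C, and
$O(1+\lambda L^2)$ in Case A. It is thus $O(\varrho)$, which proves
\eqref{eq:Psi}.

Put $J_y=J(\lambda(\cdot-y))$. Multiplying out \eqref{eq:E2} and using
\eqref{eq:J}, we find
\[
E=J_y(x)-\Psi[vJ_y](x)-\overline{\Psi[vJ_x](y)}
+\int_{S^1}\Psi[ve_\theta](x)\,\overline{\Psi[ve_\theta](y)}\,d\theta .
\]
The first term lies in $\cS(1)$. Lemma~\ref{lem:taylor} gives
$\|D^k(ve_\theta)\|_Y\lesssim1$. So the last term lies in $\cS(\varrho^2)$ by
\eqref{eq:Psi}, since the phases do not depend on $\theta$. For the middle
terms, \eqref{eq:J} and Lemma~\ref{lem:taylor} give
\[
J_y=-4i\bigl(e^{i\lambda|y|}b_y-e^{-i\lambda|y|}\overline{b_y}\bigr),\qquad
\|D^k(vb_y)\|_Y+\|D^k(v\overline{b_y})\|_Y\lesssim\la\lambda y\ra^{-1/2}.
\]
The proof of \eqref{eq:Psi} applies to these data and carries the extra factor
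$\la\lambda y\ra^{-1/2}$, by \eqref{eq:symbol}. Hence the middle terms lie in
$\cS(\varrho)$, with phases among $\pm|x|$, $\pm|y|$ and $\pm|x|\pm|y|$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Fix a smooth function $\eta(\lambda)\ge0$, equal to $1$ for
$\lambda\le\lambda_0/2$ and to $0$ for $\lambda\ge\lambda_0$. Applying
Proposition~\ref{prop:low} to $\eta E$ and Proposition~\ref{prop:high} to
$(1-\eta)E$, we see that $E\in\cS(\varrho^2)$ on $(0,\infty)$. Then
\eqref{eq:K} and Lemma~\ref{lem:osc} give \eqref{eq:master}.

Put $\tau=|t|^{-1/4}$, so that $L(\tau)\sim\log(2+|t|)$. The integral in
\eqref{eq:master} is $O(\tau^{2+\alpha})$ in Case A and
$O(\tau^{2+\alpha}L(\tau)^2)$ in Case B. In Case C, for $|t|\ge2$, it is
comparable to $\int_0^\tau\lambda^{\alpha-1}L^{-2}d\lambda$. This is
$O(L(\tau)^{-1})$ for $\alpha=0$ and $O(\tau^\alpha L(\tau)^{-2})$ for
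$\alpha>0$.

By Definition~\ref{def:types}, Case A is part (i) of the theorem. Case B
consists of (ii) and of (iv) without a $d$-wave resonance. Case C consists of
(iii) and of (iv) with one.
\end{proof}

\subsection{The weighted estimate}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
We are in Case A. In particular $v\neq0$, since otherwise the constants would
be zero modes in $W_{-1}$. Let $\lambda\le\lambda_0$ and $f=f_\theta$. By
Lemma~\ref{lem:stone} and \eqref{eq:symbol},
\begin{equation}\label{eq:local}
\|vD^k\Phi_\theta\|=\|D^kf\|\lesssim\lambda L .
\end{equation}

We next bound $\nabla_xD^k\Phi_\theta$. The plane wave contributes
$O(\lambda\la x\ra^2)$. The first term of \eqref{eq:R0g} has gradient
$\lambda^{-1}\int(\nabla F^\flat)(\lambda(x-y))g(y)\,dy$. By
Lemma~\ref{lem:taylor} with $A\lesssim\la x\ra^2$, it also contributes
$O(\lambda\la x\ra^2)$. By \eqref{eq:ghat}, the second term contributes at
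most a constant times
\[
\sum_{l\le k}\int_{|\xi|\ge2\lambda}|\xi|^{-3}|\widehat{D^lg}|\,d\xi
\lesssim\sum_{l\le k}\bigl(\lambda^{-1}|D^lg|_0+L|D^lg|_1+\|D^lf\|\bigr)
\lesssim\lambda L .
\]
Hence $|D^k\Phi_\theta(x)-D^k\Phi_\theta(0)|\lesssim\lambda L\la x\ra^3$.
Together with \eqref{eq:local} and $v\ne0$, this gives
$|D^k\Phi_\theta(x)|\lesssim\lambda L\la x\ra^3$. By \eqref{eq:E2},
\[
|D^kE(\lambda,x,y)|\lesssim\lambda^{3/2}\la x\ra^3\la y\ra^3
\]
for $\lambda\le\lambda_0$. The same bound holds for $\lambda\ge\lambda_0$ by
Proposition~\ref{prop:high}, since there
$|D^k(e^{i\lambda r}a)|\lesssim\la\lambda r\ra^{3/2}$.

Apply Lemma~\ref{lem:osc} to $\lambda^{-3/2}E$, with $r=0$, $\varrho$
constant, and $\alpha+3/2$ in place of $\alpha$. Combining the result with
\eqref{eq:A}, we get
\[
|K_\alpha(t,x,y)|\lesssim|t|^{-\frac{2+\alpha}4}
\min\bigl(1,\ |t|^{-3/8}\la x\ra^3\la y\ra^3\bigr).
\]
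If $\la x\ra^3\la y\ra^3\le|t|^{1/4}$, the minimum is at most $|t|^{-1/8}$.
Otherwise $\log|t|\lesssim\omega(x)\omega(y)$. In both cases the minimum is
$O\bigl((\omega(x)\omega(y)/\log|t|)^s\bigr)$ for $|t|\ge2$.
\end{proof}

\section{The lower bounds for a $d$-wave resonance}\label{sec:sharp}

Throughout this section we are in Case C, so $\kappa=(\lambda L)^{-1}$. Put
\[
n(\lambda)=\int_{S^1}|m_3(vf_\theta)|^2\,d\theta .
\]
By \eqref{eq:symbol}, $|n|+|Dn|\lesssim\kappa^2$ on $(0,\lambda_0]$.

\begin{proposition}\label{prop:n}
As $\lambda\to0$, the function $\kappa^{-2}n(\lambda)$ has a positive limit.
\end{proposition}

\begin{proof}
Fix $\theta$ and let $f=f_\theta$. By Theorem~\ref{thm:apriori} and
Lemma~\ref{lem:log},
\[
[g]\lesssim\lambda^2,\qquad|g|_1=o(\lambda),\qquad|g|_2\lesssim1,\qquad
\|f\|\lesssim\kappa,\qquad\dist(f,\cN)\lesssim L .
\]
Fix $f'\in\cN$. By \eqref{eq:M} and \eqref{eq:cubic},
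\begin{equation}\label{eq:pair}
(B+P)(g,g')=\la ve_\theta,f'\ra=\lambda^3\overline{c_{g'}(\theta)}+O(\lambda^4).
\end{equation}
The kernels $F_1$ and $F_2$ are even. So the left side is the sum of its
values on the even parts $g_+,g'_+$ and on the odd parts $g_-,g'_-$.

All moments of $g'_+$ of order at most three vanish. By
Lemma~\ref{lem:forms}, the even parts contribute
$O(\lambda^4L+\lambda^4\kappa)=o(\lambda^3)$. For the odd parts we have
$[g_-]\lesssim\lambda|g|_1+\lambda^3\kappa=o(\lambda^2)$ and
$[g'_-]\lesssim\lambda^3$. Hence $B(g_-,g'_-)=o(\lambda^3)$. Finally,
\[
\widehat{g_-}\,\overline{\widehat{g'_-}}
=c_g\overline{c_{g'}}+O\bigl(|g|_1|\xi|^4+\kappa|\xi|^7\bigr)
\qquad\text{for }|\xi|\le1,
\]
and this product is $O(\kappa)$ for $|\xi|\ge1$. The radial function
$p_\lambda$ satisfies $\int_0^1p_\lambda(\rho)\rho^7d\rho=\lambda^4(L+O(1))$.
Therefore
\[
P(g_-,g'_-)=\frac{\lambda^4L}{2\pi}\la c_g,c_{g'}\ra_{L^2(S^1)}
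+O(\lambda^2|g|_1+\lambda^4\kappa),
\]
and the error is again $o(\lambda^3)$. Dividing \eqref{eq:pair} by
$\lambda^3$, we obtain
\begin{equation}\label{eq:limit}
\la\kappa^{-1}c_g,c\ra_{L^2(S^1)}\longrightarrow2\pi\,\overline{c(\theta)}
\qquad\text{for all }c\in\mathcal C:=\{c_{vf'}:f'\in\cN\}.
\end{equation}

The distance from $\kappa^{-1}c_g$ to the finite-dimensional space
$\mathcal C$ is $O(L/\kappa)$, which tends to zero. So \eqref{eq:limit} shows
that $\kappa^{-1}c_g$ converges. By Lemma~\ref{lem:zero}(ii), $\mathcal C$
contains a nonzero cubic form $c$. The limit is nonzero whenever
$c(\theta)\ne0$, which excludes only finitely many $\theta$. Thus
$\kappa^{-1}m_3(vf_\theta)$ converges boundedly to a limit that is nonzero for
almost every $\theta$. Dominated convergence finishes the proof.
\end{proof}

\begin{proof}[Proof of the lower bounds in \eqref{eq:C}]
Let $0\le\alpha\le2$. By complex conjugation we may take $t>0$. We test on the
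functions $\varphi_{ijl}=x_ix_jx_lV\in L^1\cap L^2$. Since
$V\Phi_\theta=vf_\theta$, the numbers $\int\Phi_\theta\varphi_{ijl}$ are the
entries of $m_3(vf_\theta)$. We use \eqref{eq:E2} for $\eta E$, and
Proposition~\ref{prop:high} with Lemma~\ref{lem:osc} for $(1-\eta)E$. This gives
\[
\sum_{i,j,l}\la\cU_\alpha(t)\varphi_{ijl},\varphi_{ijl}\ra
=I(t)+O\bigl(t^{-\frac{2+\alpha}4}\bigr),\qquad
I(t)=\frac1{2\pi}\int_0^\infty e^{-it\lambda^4}\lambda^{1+\alpha}n\eta\,d\lambda .
\]
The left side is $O(\|\cU_\alpha(t)\|_{L^1\to L^\infty})$, and the error is
smaller than the rates in \eqref{eq:C}. So it suffices to bound $|I(t)|$ from
below.

Put $\gamma=\alpha/4\in[0,1/2]$ and substitute $s=\lambda^4$. Then
$I(t)=\int_0^\infty e^{-its}\nu(s)\,ds$, where $\nu\ge0$ is supported in
$[0,\lambda_0^4]$ and $|\nu|+s|\nu'|\lesssim s^{\gamma-1}(\log s)^{-2}$. By
Proposition~\ref{prop:n}, there is $c_0>0$ such that
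\[
\nu(s)=(c_0+o(1))\,s^{\gamma-1}(\log s)^{-2}\qquad(s\to0).
\]
For $R\ge1$ and $t\ge2R^2$, one integration by parts gives
\begin{equation}\label{eq:tail}
\Bigl|\int_{R/t}^\infty e^{-its}\nu(s)\,ds\Bigr|
\lesssim R^{\gamma-1}t^{-\gamma}(\log t)^{-2},
\end{equation}
with a constant independent of $R$.

If $\alpha=0$, take $R=1$. The real part of the integral over $[0,1/t]$ is at
least $\cos1\int_0^{1/t}\nu\gtrsim(\log t)^{-1}$, and this dominates
\eqref{eq:tail} for large $t$.

If $\alpha>0$, dominated convergence gives, for fixed $R$,
\[
t^\gamma(\log t)^2\int_0^{R/t}e^{-its}\nu(s)\,ds
\longrightarrow c_0\int_0^Re^{-is}s^{\gamma-1}\,ds\qquad(t\to\infty).
\]
Letting $R\to\infty$ and using \eqref{eq:tail}, we conclude that
\[
t^\gamma(\log t)^2I(t)\longrightarrow c_0\Gamma(\gamma)e^{-i\pi\gamma/2}\ne0 .
\]
This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Oscillatory integral estimates}\label{sec:osc}

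We use van der Corput's lemma in the following form \cite[Chapter VIII]{St}.
If $\phi$ is real and smooth with $|\phi''|\ge\Lambda$ on an interval, then
$|\int e^{i\phi}b|\lesssim\Lambda^{-1/2}(\|b\|_{L^\infty}+\|b'\|_{L^1})$ on
that interval.

\begin{proof}[Proof of Lemma~\ref{lem:osc}]
Put $\tau=|t|^{-1/4}$ and call the $j$-th integral $I_j$. Since $\varrho$ is
nonincreasing,
\[
\sum_{2^j\le2\tau}|I_j|\le\int_0^{4\tau}\lambda^{1+\alpha}\varrho^2\,d\lambda
\le4^{2+\alpha}\int_0^\tau\lambda^{1+\alpha}\varrho^2\,d\lambda .
\]
For $2^j>2\tau$, put $\Lambda=|t|2^{4j}>1$ and substitute $\lambda=2^js$. Then
\[
I_j=\tau^{2+\alpha}\Lambda^{\frac{2+\alpha}4}\int_{1/2}^2e^{i\phi(s)}b(s)\,ds,
\qquad\phi(s)=-t2^{4j}s^4+2^jrs,
\]
where $b$ is supported in $(1/2,2)$ and
$\|b\|_{C^2}\lesssim\varrho(\tau)^2\la2^jr\ra^{-1/2}$. On this interval
$|\phi''|\sim|\phi'''|\sim\Lambda$.

If $2^j|r|\notin[\Lambda/4,64\Lambda]$, then $|\phi'|\ge\Lambda/4$. Two
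integrations by parts give
\[
|I_j|\lesssim\tau^{2+\alpha}\varrho(\tau)^2\Lambda^{\frac{2+\alpha}4-2},
\]
and these bounds form a convergent geometric series when $\alpha<6$.

At most three indices $j$ remain, and none if $r=0$. For each of them, van der
Corput's lemma gains a factor $\Lambda^{-1/2}$, and
$\la2^jr\ra^{-1/2}\lesssim\Lambda^{-1/2}$ gains another. Thus
\[
|I_j|\lesssim\tau^{2+\alpha}\varrho(\tau)^2\Lambda^{\frac{\alpha-2}4}
\le\tau^{2+\alpha}\varrho(\tau)^2\qquad\text{when }\alpha\le2 .
\]
Finally,
$\tau^{2+\alpha}\varrho(\tau)^2\lesssim\int_0^\tau\lambda^{1+\alpha}\varrho^2\,d\lambda$,
again by monotonicity.
\end{proof}

\end{document}
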